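\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypotheses}[theorem]{Hypotheses}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\N{\mathbb N}
\def\II{\mathscr I}
\def\LL{\mathscr L}
\def\DD{\mathcal D}
\def\eps{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[Young equations with irregular initial data]{Young equations with irregular initial data:\\ the sharp range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the parabolic Young equation $dy=Ay\,dt+\sigma(y)\,dx$, $y(0)=\psi\in X_\theta$, where $x$ is $\eta$-H\"older continuous with $\eta>1/2$. Under the assumptions of Addona, Lorenzi and Tessitore, in which $\sigma$ is regular on an intermediate space $X_\alpha$ with growth exponent $\omega$, we prove existence and uniqueness of a mild solution whenever $\omega(\alpha-\theta)<\eta/(1-\eta)$. For every other choice of the parameters, the case of equality included, both existence and uniqueness can fail.

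For the heat equation with $\sigma(y)=f\circ y$, $f\in C^2_b(\R)$, there is no threshold: the problem is well posed in $L^p$ for every $\eta>1/2$, every $p\in[1,\infty)$ and every space dimension. The main tool for this result is an estimate for bounded functions of caloric polynomials which does not depend on the size of the polynomial.
\end{abstract}

\maketitle

\section{Introduction}
We study how irregular the initial datum may be in the problem
\begin{equation}\label{pb}
dy(t)=Ay(t)\,dt+\sigma(y(t))\,dx(t),\quad t\in(0,T],\qquad y(0)=\psi.
\end{equation}
Here $A$ generates a smoothing semigroup $(S(t))_{t\ge0}$ on a Banach space $X$, the real-valued path $x$ is $\eta$-H\"older continuous with $\eta\in(1/2,1)$, and $\psi$ belongs to a space $X_\theta$ of a scale which joins $X_0=X$ to $X_1=D(A)$. Integrals with respect to $x$ are taken in the sense of Young \cite{You}.

Pathwise mild solutions to \eqref{pb} go back to Maslowski and Nualart \cite{MN} and to Gubinelli, Lejay and Tindel \cite{GLT,GT}. In \cite{ALT1}, Addona, Lorenzi and Tessitore showed that the solution enters $D(A)$ at once if $\psi\in X_\alpha$ with $\alpha+\eta>1$. In \cite{ALT2} they kept their assumptions on $\sigma$ in such a space $X_\alpha$ but allowed $\psi\in X_\theta$ with $\theta\le\alpha$. If the Lipschitz constant of $\sigma$ on the ball of radius $R$ of $X_\alpha$ grows like $R^\omega$, their condition for existence and uniqueness is
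\begin{equation}\label{old}
\alpha+\eta>1,\qquad \eta>\alpha+(1+\omega)(\alpha-\theta).
\end{equation}
This is proved in \cite[Theorems 3.5 and 3.11]{ALT2} when $\sigma'$ is locally Lipschitz continuous on $X$, and in \cite[Theorem 3.16]{ALT2} when $\sigma'$ is only locally Lipschitz continuous from $X_\alpha$ to $\LL(X)$. For a general $\psi\in X$, condition \eqref{old} forces $\eta>(2+\omega)/(3+\omega)$. In the applications to parabolic equations given there, this means $\eta>3/4$.

The whole range $\eta>1/2$, $\psi\in X$ was reached by Chen, Gao, Garrido-Atienza and Schmalfu\ss\ \cite{CGGS} when $A$ is self-adjoint on a Hilbert space and $\sigma$ has two bounded Fr\'echet derivatives on $X$. That assumption excludes every non-affine superposition operator on $L^2$, and for such operators uniqueness is the delicate point. It was obtained for affine coefficients in \cite{SV}, and for nonlinear coefficients and regular data in \cite{RS}; both papers allow the noise to depend on the space variable. In the variational theory of Bechtold and Wichmann \cite{BW}, which admits $L^2$ data, uniqueness is proved for additive and for linear noise and is left open in general. Later work on the semigroup approach deals with rough or discontinuous drivers, see \cite{ALT3,BGL}. We are not aware of an improvement of \eqref{old} in the setting of \cite[Theorem 3.16]{ALT2}.

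\medskip
Our first aim is to find the exact range of validity of that theorem. In Theorem \ref{thm:main} we replace \eqref{old} by the single condition
\begin{equation}\label{new}
\omega(\alpha-\theta)<\frac{\eta}{1-\eta}.
\end{equation}
The right-hand side exceeds $1$, so \eqref{new} is no restriction at all if $\omega=1$. The solution is unique in a class which involves neither weights at $t=0$ nor spatial regularity, and it retains the smoothing estimate of \cite{ALT2}. In the setting of the first two theorems of \cite{ALT2}, every condition on the parameters disappears (Corollary \ref{cor}); this particular case is a Banach space version of the result of \cite{CGGS}. Theorem \ref{thm:sharp} shows that \eqref{new} is necessary. Whenever it fails, there is an equation satisfying all the hypotheses which has two solutions for one datum in $X_\theta$ and no solution for another.

One may then ask whether a similar threshold exists for the model problem
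\begin{equation}\label{heat}
du=\Delta u\,dt+f(u)\,dx(t),\qquad u(0)=\psi\in L^p(\Omega),\quad\Omega\subset\R^d,
\end{equation}
with $f\in C^2_b(\R)$. It is solved in \cite[Example 3.18]{ALT2} for $d=1$, $p=2$ and $\eta>3/4$. The abstract hypotheses are checked there through the embedding $X_\alpha\subset L^\infty$, which is not available in high dimension. Nevertheless, Theorem \ref{thm:heat} shows that \eqref{heat} is well posed for all $\eta>1/2$, $p\in[1,\infty)$ and $d\ge1$. The reason is that $f'(S(t)\psi)$ cannot oscillate fast in time without oscillating in space as well. Lemma \ref{lem:poly} makes this quantitative.

Several tools are borrowed. The use of ordinary H\"older norms for the integrand is as in \cite{GLT}, and our scale-invariant norms are a local form of the weighted norms of \cite{CGGS}. We deduce uniqueness from a Lipschitz flow and a small one-step error, following Davie \cite{Dav}. The counterexample combines resonance between driver and coefficient, as in \cite{Dav}, with Dieudonn\'e's use of $c_0$ \cite{Die}. The exponential change of unknown in the proof of Theorem \ref{thm:heat} is the one used by Hairer and Labb\'e \cite{HL}.

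\smallskip
Section \ref{sec2} contains the assumptions on the semigroup, the estimates for the convolution integral and a reduction to smooth drivers. The three theorems are proved in the three subsections of Section \ref{sec3}.

\medskip
\paragraph{\bf Notation.}
We work on $[0,T]$ with $T\le1$, and constants never depend on $T$. Longer intervals are covered by restarting the equation. We write $[f]_{\rho,J}$ for the $\rho$-H\"older seminorm on an interval $J$, and omit $J$ if $J=[0,T]$. For $f$ with values in a Banach space $E$ we set
\[
N_J(f;E)=\sup_J\|f\|_E+|J|^\rho[f]_{\rho,J}.
\]
The exponent $\rho$ will be specified, and $E$ is omitted if $E=X$. This quantity increases with $J$ and is submultiplicative. An interval $J=[a,b]\subset(0,T]$ is \emph{admissible} if $|J|\le a$. The letters $a,b$ always denote the endpoints of $J$.

\section{The convolution integral and a reduction to smooth drivers}\label{sec2}

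\subsection{Main assumptions and the convolution integral}
The following assumptions are in force throughout. Those on the semigroup are part of \cite[Hypotheses 2.1]{ALT2}, and they hold for every sectorial operator.

\begin{hypotheses}\label{hyp:S}
\begin{enumerate}[\rm(i)]
\item $A$ generates a semigroup $(S(t))_{t\ge0}$ of bounded operators on a Banach space $X$. Strong continuity at $t=0$ is not assumed.
\item $(X_\lambda,\|\cdot\|_\lambda)$, $0\le\lambda<2$, is a decreasing family of Banach spaces with continuous embeddings, $X_0=X$ and $X_1=D(A)$.
\item For $0\le\zeta\le\lambda<2$ and $t\in(0,1]$,
\[
\|S(t)\|_{\LL(X_\zeta,X_\lambda)}\le C_{\zeta,\lambda}t^{\zeta-\lambda},\qquad \|S(t)-I\|_{\LL(X_1,X)}\le Ct.
\]
\item $x\in C^\eta([0,T])$ with $\eta\in(1/2,1)$.
\end{enumerate}
\end{hypotheses}

Writing $(S(h)-I)S(\tau)=S(\tau/2)(S(h)-I)S(\tau/2)$, we obtain
\begin{equation}\label{diffS}
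\|(S(h)-I)S(\tau)\|_{\LL(X_\zeta,X_\lambda)}\le C\Big(1\wedge\frac h\tau\Big)\tau^{\zeta-\lambda},\qquad h,\tau\in(0,1],\quad\zeta\le1\wedge\lambda.
\end{equation}
We use Young's theorem in the following form \cite{You}, \cite[Proposition 1]{GLT}: if $\rho+\eta>1$ and $f\in C^\rho(J;E)$, then $\int_Jf\,dx$ exists as a limit of Riemann sums, and
\begin{equation}\label{young}
\Big\|\int_Jf\,dx\Big\|_E\le C[x]_\eta|J|^\eta N_J(f;E).
\end{equation}

Fix $\rho\in(1-\eta,\eta]$ and $\varphi\in C^\rho_{\rm loc}((0,T];X)$. Given $t\le T$ and $J\subset(0,t)$ with $\tau_J:=t-b\ge|J|$, put
\[
I_J=\int_JS(t-r)\varphi(r)\,dx(r)=S(\tau_J/2)\int_JS(t-\tau_J/2-r)\varphi(r)\,dx(r).
\]
By \eqref{diffS}, $N_J(S(t-\tau_J/2-\cdot);\LL(X_\zeta))\le C$. Hence, for $\zeta\le1\wedge\lambda$,
\begin{equation}\label{block}
\|I_J\|_\lambda+\Big(1\wedge\frac h{\tau_J}\Big)^{-1}\|(S(h)-I)I_J\|_\lambda\le C[x]_\eta|J|^\eta\tau_J^{\zeta-\lambda}N_J(\varphi;X_\zeta).
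\end{equation}

For $0\le s<t\le T$, let $\DD(s,t)$ consist of the \emph{left} intervals $[s+\ell,s+2\ell]$ and the \emph{right} intervals $[t-2\ell,t-\ell]$, where $\ell=2^{-k}(t-s)$ and $k\ge2$. They tile $(s,t)$, are admissible and satisfy $\tau_J\ge|J|$. Summing two geometric series gives
\begin{equation}\label{geo}
\sum_{J\in\DD(s,t)}|J|^\kappa\Big(1\wedge\frac h{|J|}\Big)\le C_\kappa h^\kappa,\qquad0<\kappa<1.
\end{equation}
We define $\II_\varphi(s,t)=\int_s^tS(t-r)\varphi(r)\,dx(r)$ as an improper Young integral on $(s,t)$. When it exists, it equals $\sum_{J\in\DD(s,t)}I_J$, and
\begin{equation}\label{add}
\II_\varphi(s,t)=S(t-r)\II_\varphi(s,r)+\II_\varphi(r,t),\qquad s<r<t.
\end{equation}
By \eqref{block} it always exists if $s>0$, and then
\begin{equation}\label{crude}
\|\II_\varphi(s,t)\|\le C[x]_\eta(t-s)^\eta N_{[s,t]}(\varphi).
\end{equation}
The proof of \eqref{crude} works for any exponents $\eta,\rho\in(0,1)$ with $\eta+\rho>1$.

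\begin{lemma}\label{lem:conv}
Let $0\le\beta<\eta$ and suppose that $N_J(\varphi)\le Ma^{-\beta}$ for every admissible $J$. Then $v(t)=\II_\varphi(0,t)$ exists and
\[
\|v(t)\|\le C[x]_\eta Mt^{\eta-\beta},\qquad\|v(t+h)-v(t)\|\le C[x]_\eta Mt^{-\beta}h^\eta.
\]
\end{lemma}

\begin{proof}
The left intervals of $\DD(0,t)$ have $a=|J|$ and $\tau_J\ge t/2$. The right ones, and those of $\DD(t,t+h)$, have $a\ge t/2$. Existence and the first bound follow by summing \eqref{block}. Next, $v(t+h)-v(t)=(S(h)-I)v(t)+\II_\varphi(t,t+h)$. Up to the factor $C[x]_\eta M$, the left intervals of $\DD(0,t)$ contribute $t^{\eta-\beta}(1\wedge h/t)\le t^{-\beta}h^\eta$. All the others contribute $t^{-\beta}h^\eta$ by \eqref{geo}.
\end{proof}

\subsection{Mild solutions and a priori bounds}

\begin{definition}\label{def}
Let $\sigma:X\to X$ be Lipschitz continuous. A function $y:[0,T]\to X$ with $y(0)=\psi$ is a \emph{mild solution} to \eqref{pb} if $y\in C^\rho_{\rm loc}((0,T];X)$ for some $\rho>1-\eta$ and, with $\varphi=\sigma\circ y$,
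\begin{equation}\label{mild}
\begin{gathered}
y(t)=S(t-s)y(s)+\II_\varphi(s,t),\qquad 0<s<t\le T,\\
\lim_{t\to0}\|y(t)-S(t)\psi\|=0.
\end{gathered}
\end{equation}
\end{definition}

\begin{remark}
For $s>0$, the convolution integral of \cite{ALT2} is the limit of the sums $\sum_iS(t-t_{i-1})\varphi(t_{i-1})(x(t_i)-x(t_{i-1}))$. It satisfies \eqref{add} and tends to zero with $t-s$, so it agrees with ours. The solutions of \cite{ALT2} are locally $\alpha$-H\"older continuous in $X$ with $\alpha>1-\eta$. They are therefore mild solutions in the present sense.
\end{remark}

\begin{lemma}\label{lem:gron}
Let $\rho\in(1-\eta,\eta]$, $\beta\in[0,\eta)$ and $L,m\ge0$. Suppose that $y,\varphi\in C^\rho_{\rm loc}((0,T];X)$ satisfy \eqref{mild} and that
\[
N_J(\varphi)\le L|J|^{-\beta}(m+N_J(y))
\]
for every admissible $J$. Then $N_J(y)\le C(m+\|\psi\|)$ for every admissible $J$. The constant depends only on the semigroup, the exponents and an upper bound for $L[x]_\eta$.
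\end{lemma}

\begin{proof}
Fix $s\in(0,T)$ and $\delta\in(0,1]$. Let $Y_s$ be the supremum of $N_{s+J}(y)$ over the admissible $J\subset(0,\delta\wedge(T-s)]$. It is finite because $s>0$. Such a $J$ is contained in $[b/2,b]$, and $s+[b/2,b]$ is admissible, so $N_{s+J}(\varphi)\le2La^{-\beta}(m+Y_s)$. Lemma \ref{lem:conv}, with the origin moved to $s$, and \eqref{diffS} give
\[
Y_s\le C\|y(s)\|+CL[x]_\eta\delta^{\eta-\beta}(m+Y_s).
\]
For a small $\delta$, independent of $s$, it follows that $Y_s\le C(m+\|y(s)\|)$. We iterate this at most $\lceil1/\delta\rceil$ times and let $s\to0$. This yields $\sup\|y\|\le C(m+\|\psi\|)$, and thus $Y_s\le C(m+\|\psi\|)$ for all $s$. Finally, an admissible interval splits into a bounded number of equal intervals $[a',a'+\ell]$ with $2\ell\le a'\wedge\delta$. Each of them is controlled by $Y_{a'-\ell}$.
\end{proof}

\begin{proposition}\label{prop:apriori}
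Let $\sigma$ be Lipschitz continuous on $X$. Every mild solution has the form $y=S(\cdot)\psi+v$ with $v=\II_{\sigma\circ y}(0,\cdot)$. Moreover, with $\rho=\eta$ and for every admissible $J$,
\begin{equation}\label{apriori}
[v]_\eta+N_J(\sigma\circ y)\le C(1+\|\psi\|),
\end{equation}
where $C$ depends on $x$ only through an upper bound for $[x]_\eta$.
\end{proposition}

\begin{proof}
We may assume that $\rho\le\eta$ in Definition \ref{def}. Lemma \ref{lem:gron} applies with $\beta=0$ and $m=1$, so $N_J(\sigma\circ y)$ is bounded. By Lemma \ref{lem:conv}, $v$ exists and is $\eta$-H\"older continuous. Letting $s\to0$ in \eqref{mild} gives $y=S(\cdot)\psi+v$. Hence $y\in C^\eta_{\rm loc}((0,T];X)$, and we repeat the argument with $\rho=\eta$.
\end{proof}

\subsection{Reduction to smooth drivers}
If $x$ is smooth, Picard iteration gives a unique bounded continuous solution on $(0,T]$ of
\[
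y(t)=S(t)\psi+\int_0^tS(t-r)\sigma(y(r))x'(r)\,dr.
\]
It is locally $\eta$-H\"older continuous by \eqref{diffS}. By Proposition \ref{prop:apriori} it is the only mild solution.

\begin{proposition}\label{prop:red}
Let $\sigma$ be Lipschitz continuous on $X$ and let $\theta\in[0,1)$. Suppose that for every $K$ there is $C_K$ such that the following holds for all $T\le1$, all drivers with $[x]_\eta\le K$ and all data of $X_\theta$-norm at most $K$:
\begin{enumerate}[\rm(a)]
\item every mild solution satisfies $\sup_t\|y(t)\|_\theta\le C_K$;
\item if $x$ is smooth, the solutions with data $\psi_1,\psi_2$ satisfy
\begin{equation}\label{lip}
\sup_t\|y_1(t)-y_2(t)\|\le C_K\|\psi_1-\psi_2\|.
\end{equation}
\end{enumerate}
Then \eqref{pb} has a unique mild solution for every $x\in C^\eta([0,T])$ and $\psi\in X_\theta$. It is the uniform limit in $X$ of the solutions driven by the mollifications of $x$, and \eqref{lip} holds for non-smooth $x$ too.
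\end{proposition}

\begin{proof}
Let $y$ and $\tilde y$ be mild solutions with the same datum, $\|\psi\|_\theta\le K$, driven by $x$ and by a smooth $\tilde x$, where $[x]_\eta,[\tilde x]_\eta\le K$. We claim that
\begin{equation}\label{fan}
\sup_t\|y(t)-\tilde y(t)\|\le C\big(n^{1-2\eta}+n[x-\tilde x]_{1/2}\big),\qquad n\in\N.
\end{equation}
Let $\Phi_{s,t}$ be the flow driven by $\tilde x$. Fix $t$ and put $h=t/n$ and $t_k=kh$. Then
\[
y(t)-\tilde y(t)=\sum_{k=0}^{n-1}\big[\Phi_{t_{k+1},t}(y(t_{k+1}))-\Phi_{t_{k+1},t}(\Phi_{t_k,t_{k+1}}(y(t_k)))\big].
\]
By (a), used twice, the arguments of $\Phi_{t_{k+1},t}$ lie in a fixed ball of $X_\theta$. By (b), the norm of the sum is at most $C\sum_ke_k$, where $e_k=\|y(t_{k+1})-\Phi_{t_k,t_{k+1}}(y(t_k))\|$.

On $J=[t_k,t_{k+1}]$ put $\bar y(r)=\Phi_{t_k,r}(y(t_k))$. Proposition \ref{prop:apriori}, with the origin moved to $t_k$, gives $[y-\bar y]_{\eta,J}\le C$. In particular $e_0\le Ch^\eta$. If $k\ge1$, the same proposition and \eqref{diffS} give $[y]_{\eta,J}\le Ct_k^{-\eta}$, and hence the same bound for $\bar y$. So, with $\rho=\eta$,
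\[
N_J(\sigma\circ y-\sigma\circ\bar y)\le Ck^{-\eta},\qquad N_J(\sigma\circ\bar y)\le C.
\]
We apply \eqref{crude} to the first function with the driver $x$, and to the second with the $\frac12$-H\"older driver $x-\tilde x$. This gives $e_k\le C(h^\eta k^{-\eta}+[x-\tilde x]_{1/2})$, and \eqref{fan} follows by summation.

Extend $x$ by constants and let $x_j$ be its mollifications. Then $[x_j]_\eta\le[x]_\eta$ and $[x_j-x]_\rho\to0$ for $\rho<\eta$. By \eqref{fan}, the corresponding solutions $y_j$ converge uniformly to some $y$. By \eqref{apriori}, $y-S(\cdot)\psi$ is $\eta$-H\"older continuous and vanishes at $0$. By \eqref{apriori} and interpolation, $\sigma\circ y_j\to\sigma\circ y$ in $C^\rho_{\rm loc}((0,T];X)$ for $\rho\in(1/2,\eta)$. So \eqref{crude} lets us pass to the limit in \eqref{mild}, and $y$ is a mild solution. By \eqref{fan} again, every mild solution equals $\lim y_j$. Estimate \eqref{lip} passes to the limit.
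\end{proof}

\section{Existence and uniqueness of mild solutions}\label{sec3}

\subsection{The case when $\omega(\alpha-\theta)<\eta/(1-\eta)$}
The following are the assumptions on $\sigma$ in \cite[Hypotheses 3.15]{ALT2}, without the requirement $\alpha+\eta>1$.

\begin{hypotheses}\label{hyp:sigma}
There exist $\alpha\in[0,1)$, $\omega\ge1$ and $L>0$ such that:
\begin{enumerate}[\rm(i)]
\item $\sigma:X\to X$ is G\^ateaux differentiable and $\|\sigma'(u)\|_{\LL(X)}\le L$ for $u\in X$;
\item $\sigma$ maps $X_\alpha$ into itself and $\|\sigma(u)\|_\alpha\le L(1+\|u\|_\alpha)$;
\item if $\|u\|_\alpha,\|w\|_\alpha\le R$, then
\begin{align*}
\|\sigma(u)-\sigma(w)\|_\alpha&\le L(1+R)^\omega\|u-w\|_\alpha,\\
\|\sigma'(u)-\sigma'(w)\|_{\LL(X)}&\le L(1+R)^{\omega-1}\|u-w\|_\alpha.
\end{align*}
\end{enumerate}
\end{hypotheses}

We start with spatial regularity, which needs neither (iii) nor \eqref{new}.

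\begin{proposition}\label{prop:reg}
Assume Hypotheses $\ref{hyp:sigma}${\rm(i)--(ii)}, and let $\psi\in X_\theta$ with $0\le\theta\le\alpha$. For $\alpha\le\lambda<\eta+(\alpha\wedge\eta)$, every mild solution satisfies
\begin{equation}\label{reg}
\|y(t)\|_\theta+t^{\lambda-\theta}\|y(t)\|_\lambda\le C(1+\|\psi\|_\theta),\qquad t\in(0,T],
\end{equation}
where $C$ depends on $x$ only through an upper bound for $[x]_\eta$. The value $\lambda=\alpha$ is always allowed, and $y(t)\in D(A)$ for $t>0$ if $\alpha+\eta>1$.
\end{proposition}

\begin{proof}
Put $K=1+\|\psi\|_\theta$ and $\rho=\eta$. It suffices to estimate $v=y-S(\cdot)\psi$. Choose $\nu\in[0,\alpha]$ with $\nu<\eta$ and $\lambda<\eta+\nu$. Summing \eqref{block} with $\zeta=0$ and using \eqref{apriori}, we get $\|v(t)\|_\nu\le CK$.

For an admissible $J$ of length $h$, set $u_J=S(a)\psi+S(h)v(a)$. Then
\[
\|\sigma(u_J)\|_\alpha\le CK(a^{\theta-\alpha}+h^{\nu-\alpha}).
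\]
By \eqref{add}, $y(r)-u_J=(S(r)-S(a))\psi+v(r)-v(b)+\II_{\sigma\circ y}(a,b)$. Hence \eqref{crude} and \eqref{apriori} give
\[
N_J(\sigma\circ y-\sigma(u_J))\le CK(ha^{\theta-1}+h^\eta).
\]
Let $J\in\DD(0,t)$. We apply \eqref{block} to the constant $\sigma(u_J)$ with $\zeta=\alpha$, and to $\sigma\circ y-\sigma(u_J)$ with $\zeta=0$. For $\varphi=\sigma\circ y$ this gives
\begin{equation}\label{fine}
\|I_J\|_\lambda\le CKh^\eta\big[\tau_J^{\alpha-\lambda}(a^{\theta-\alpha}+h^{\nu-\alpha})+\tau_J^{-\lambda}(ha^{\theta-1}+h^\eta)\big].
\end{equation}
The right intervals have $\tau_J=h$ and $a\ge t/2$. All the powers of $h$ in \eqref{fine} are then positive, and these intervals contribute at most $CK(1+t^{\eta+\theta-\lambda})$.

Suppose that $\theta<\eta$. By \eqref{block} with $\zeta=0$, the left intervals contribute at most $CKt^{\eta-\lambda}$, and also $\|v(t)\|_\theta\le CK$. This proves \eqref{reg}.

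Suppose that $\theta\ge\eta$. We use \eqref{fine} on the left intervals too, where $a=h$ and $\tau_J\ge t/2$. The powers of $h$ are again positive, because $\alpha\le\lambda<\eta+\nu<\eta+\theta$. We obtain $\|v(t)\|_\lambda\le CK$, which implies \eqref{reg} since $\lambda\ge\theta$.
\end{proof}

\begin{theorem}\label{thm:main}
Let Hypotheses $\ref{hyp:sigma}$ hold, and let $\theta\in[0,\alpha]$ satisfy
\[
\omega(\alpha-\theta)<\frac\eta{1-\eta}.
\]
Then problem \eqref{pb} has a unique mild solution for every $\psi\in X_\theta$, and this solution satisfies \eqref{reg}. The Lipschitz estimate \eqref{lip} holds whenever $[x]_\eta,\|\psi_1\|_\theta,\|\psi_2\|_\theta\le K$.
\end{theorem}

\begin{proof}
Condition (a) of Proposition \ref{prop:red} follows from Proposition \ref{prop:reg}, so we have to prove (b). Put $\gamma=\alpha-\theta$. The assumption reads $(1-\eta)(1+\omega\gamma)<1$. We can therefore fix $\rho\in(1-\eta,\eta)$ with
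\begin{equation}\label{rho}
\rho(1+\omega\gamma)\le1,\qquad\text{and consequently}\qquad\rho\omega\gamma\le1-\rho<\eta.
\end{equation}
Let $x$ be smooth and let $y$ be the solution with datum $\psi$, where $[x]_\eta,\|\psi\|_\theta\le K$. Constants may depend on $K$, but not on $x'$. By \eqref{reg},
\begin{equation}\label{size}
\|y(t)\|_\alpha+\|\sigma(y(t))\|_\alpha\le Ct^{-\gamma}.
\end{equation}
In what follows $0<h\le t$ and $t+h\le T$.

\emph{Step 1.} Let $M\in[1,\infty]$ be the least constant such that, for all $t$ and $h$,
\[
\|y(t+h)-y(t)\|_\alpha\le Mt^{-\gamma}(h^\eta+h/t).
\]
We check that $M$ is finite. We have
\begin{equation}\label{split}
\begin{split}
y(t+h)-y(t)={}&(S(h)-I)S(t/2)y(t/2)\\
&+(S(h)-I)\II_{\sigma\circ y}(t/2,t)+\II_{\sigma\circ y}(t,t+h).
\end{split}
\end{equation}
By \eqref{diffS} and \eqref{size}, the $X_\alpha$-norm of the first term is at most $Ct^{-\gamma}h/t$. The other two terms are classical integrals. Their norm is at most
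\[
C\|x'\|_\infty t^{-\gamma}\Big(h+\int_0^1\Big(1\wedge\frac hr\Big)dr\Big)\le C\|x'\|_\infty t^{-\gamma}h^\eta.
\]

\emph{Step 2.} We show that $M\le C$. Set
\[
\mu(t,h)=1\wedge\big(t^{-\gamma(\omega-1)}\|y(t+h)-y(t)\|_\alpha\big).
\]
Since $1\wedge r\le r^\kappa$ for $\kappa\in[0,1]$, it follows from \eqref{rho} that
\begin{equation}\label{mu}
\mu(t,h)\le(Mt^{-\omega\gamma}h^\eta)^{\rho/\eta}+(Mt^{-1-\omega\gamma}h)^\rho\le2M^{\rho/\eta}\frac{h^\rho}t.
\end{equation}
Taking the better of \eqref{size} and Hypothesis \ref{hyp:sigma}(iii), we find
\[
\|\sigma(y(t+h))-\sigma(y(t))\|_\alpha\le Ct^{-\gamma}\mu(t,h).
\]
Hence $N_J(\sigma\circ y;X_\alpha)\le Ca^{-\gamma}(1+M^{\rho/\eta}|J|^\rho/a)$ for admissible $J$. We now estimate the last two terms of \eqref{split} by \eqref{block}, with $\zeta=\lambda=\alpha$. Their norm is at most
\[
Ct^{-\gamma}\sum_J\Big(|J|^\eta+M^{\rho/\eta}\frac{|J|^{\eta+\rho}}t\Big)\Big(1\wedge\frac h{|J|}\Big)\le Ct^{-\gamma}\Big(h^\eta+M^{\rho/\eta}\frac ht\Big).
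\]
Here $J$ runs over $\DD(t/2,t)\cup\DD(t,t+h)$, and we used \eqref{geo} and $\eta+\rho>1$. Thus $M\le CM^{\rho/\eta}$. Since $M$ is finite and $\rho<\eta$, we conclude that $M\le C$.

\emph{Step 3.} Let $y_1,y_2$ be two solutions as above, with associated functions $\mu_1,\mu_2$. Their difference $z=y_1-y_2$ satisfies \eqref{mild} with datum $\psi_1-\psi_2$ and with $\varphi=Bz$, where
\[
B(t)=\int_0^1\sigma'(y_2(t)+qz(t))\,dq.
\]
By Hypotheses \ref{hyp:sigma}(i) and (iii), \eqref{size}, \eqref{mu} and Step 2,
\[
\|B(t)\|_{\LL(X)}\le L,\qquad\|B(t+h)-B(t)\|_{\LL(X)}\le C(\mu_1+\mu_2)(t,h)\le C\frac{h^\rho}t.
\]
So $N_J(Bz)\le C|J|^{\rho-1}N_J(z)$ for admissible $J$. Lemma \ref{lem:gron}, with $m=0$ and $\beta=1-\rho<\eta$, gives \eqref{lip}.
\end{proof}

The assumption of the next corollary is \cite[Hypothesis 3.2(iii)]{ALT2}, on which the proofs of Theorems 3.5 and 3.11 of that paper rely.

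\begin{corollary}\label{cor}
Let $\sigma:X\to X$ be G\^ateaux differentiable. Suppose that $\sigma'$ is bounded, and Lipschitz continuous on bounded subsets of $X$. Then \eqref{pb} has a unique mild solution for every $\eta>1/2$ and every $\psi\in X$. If Hypothesis $\ref{hyp:sigma}${\rm(ii)} also holds and $\psi\in X_\theta$ with $\theta\le\alpha$, the solution satisfies \eqref{reg}.
\end{corollary}

\begin{proof}
Repeat the previous proof with $\alpha=\theta=0$. The solutions stay in a ball of $X$ which depends only on $K$, so the growth of the Lipschitz constant of $\sigma'$ plays no role. The last assertion is Proposition \ref{prop:reg}.
\end{proof}

\begin{example}
As in \cite[Example 3.14]{ALT2}, let $A$ be the realization in $X=C_b(\R^d)$ of a uniformly elliptic second-order operator with bounded H\"older continuous coefficients, and let $\sigma(u)=f\circ u$ with $f\in C^2_b(\R)$. Corollary \ref{cor} applies, and Hypothesis \ref{hyp:sigma}(ii) holds in $X_\alpha=C^{2\alpha}_b(\R^d)$ for $\alpha\in(1-\eta,1/2)$. So every $\psi\in C_b(\R^d)$ gives a unique mild solution, with values in $D(A)$ for $t>0$, for all $\eta>1/2$. The range in \cite{ALT2} is $\eta>3/4$.
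\end{example}

\subsection{The case when $\omega(\alpha-\theta)\ge\eta/(1-\eta)$}

\begin{theorem}\label{thm:sharp}
Let $\eta\in(1/2,1)$, $0\le\theta<\alpha<1$ and $\omega\ge1$ satisfy $\omega(\alpha-\theta)\ge\eta/(1-\eta)$. There exist a sectorial operator $A$, a scale $(X_\lambda)$, a path $x\in C^\eta([0,1])$ and a map $\sigma$, satisfying Hypotheses $\ref{hyp:S}$ and $\ref{hyp:sigma}$ with these parameters, such that:
\begin{enumerate}[\rm(i)]
\item for some $\psi\in X_\theta$, problem \eqref{pb} has two distinct mild solutions on every interval $[0,T]$;
\item for some $\psi\in X_\theta$, it has no mild solution on any interval $[0,T]$.
\end{enumerate}
If the inequality is strict, then {\rm(i)} also occurs for a self-adjoint operator with compact resolvent on a Hilbert space.
\end{theorem}

The semigroups constructed below also satisfy the remaining conditions of \cite[Hypotheses 2.1]{ALT2}.

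\begin{proof}
\emph{Step 1: the spaces.} Let $W=c_0$ if $\theta>0$, and let $W=c$, the space of convergent sequences, if $\theta=0$. Let $X=W\times c_0(\N;c_0)$ with the supremum norm. We write its elements as $y=(y_n)_{n\ge1}$, where $y_n=(w_n,z_n)\in\R\times c_0$. Put
\[
(Ay)_n=-2^ny_n,\qquad X_1=D(A)=\{y:(2^ny_n)\in X\},\qquad\|y\|_\lambda=\sup_n2^{n\lambda}|y_n|.
\]
For $\lambda\ne0,1$, let $X_\lambda$ consist of all sequences with $\|y\|_\lambda<\infty$. Then $(S(t)y)_n=e^{-2^nt}y_n$, and the assumptions on the semigroup are immediate. With $\gamma=\alpha-\theta$, set
\[
a_n=2^{-n\theta},\qquad M_n=2^{n\omega\gamma},\qquad\eps_n=a_n/M_n,\qquad J_n=[2^{-n},2^{1-n}].
\]
The assumption on the parameters says that
\begin{equation}\label{super}
2^{-n\eta}M_n^{1-\eta}\ge1.
\end{equation}

\emph{Step 2: the coefficient.} Choose smooth functions $\chi,\tilde\chi,H:\R\to[0,1]$ as follows. The function $\chi\not\equiv0$ has compact support in $(e^{-2},e^{-1})$. The function $\tilde\chi$ equals $1$ on $[0,e^{-2}]$ and has compact support disjoint from that of $\chi$. The function $H$ vanishes on $(-\infty,0]$ and equals $1$ on $[1,\infty)$; it acts on $c_0$ coordinatewise. Define $\sigma(y)=((0,\sigma_n(y)))_n$, where
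\[
\sigma_n(y)=\eps_n\,\chi\Big(\frac{w_n}{a_n}\Big)\tilde\chi\Big(\frac{w_{n+1}}{a_{n+1}}\Big)\cos\Big(\frac{w_n}{\eps_n}\Big)H\Big(\frac{z_{n+1}}{\eps_n}\Big).
\]
Each $\sigma_n$ is a smooth function of $(y_n,y_{n+1})$, and $|D^j\sigma_n|\le C\eps_n^{1-j}$ for $j=0,1,2$. It vanishes with its derivatives unless $w_n\ge e^{-2}a_n$. So $\sigma(0)=0$, and $\sigma$ is globally Lipschitz continuous on $X$ and on $X_\alpha$.

We check G\^ateaux differentiability. The $n$th component of a difference quotient in the direction $k$ is bounded by $C(|k_n|+|k_{n+1}|)$. If $\theta>0$ this tends to zero, so componentwise convergence implies convergence in $X$. If $\theta=0$, then $a_n=1$ and $w_n-w_{n+1}\to0$. Since $\chi$ and $\tilde\chi$ have disjoint compact supports, only finitely many $\sigma_n$ are nonzero near a given point. In both cases Hypothesis \ref{hyp:sigma}(i) holds.

Let $\|y\|_\alpha,\|\bar y\|_\alpha\le R$. If $D\sigma_n(y)\ne D\sigma_n(\bar y)$, then $R\ge e^{-2}2^{n\alpha}a_n=e^{-2}2^{n\gamma}$. Therefore
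\begin{align*}
|D\sigma_n(y)-D\sigma_n(\bar y)|&\le C\eps_n^{-1}2^{-n\alpha}\|y-\bar y\|_\alpha\\
&=C2^{n\gamma(\omega-1)}\|y-\bar y\|_\alpha\le CR^{\omega-1}\|y-\bar y\|_\alpha.
\end{align*}
Thus Hypotheses \ref{hyp:sigma} are satisfied.

\emph{Step 3: the driver.} Let $\Xi_n(s)=\chi(s)\sin(M_ns)$. For a constant $\kappa>0$ to be chosen, put $x(0)=0$ and
\[
x(t)=-\kappa(2^nM_n)^{-\eta}\,\Xi_n(e^{-2^nt}),\qquad t\in J_n.
\]
On $J_n$ we have $|x|\le\kappa(2^nM_n)^{-\eta}$ and $|x'|\le C\kappa(2^nM_n)^{1-\eta}$, so $[x]_{\eta,J_n}\le C\kappa$. Since $x$ vanishes near the endpoints of each $J_n$, it belongs to $C^\eta([0,1])$ and is smooth on $(0,1]$.

Both data will have $w_n(0)=a_n$. For any mild solution we then have $w_n(t)=a_ne^{-2^nt}$, and $\sigma_n(y(t))=0$ outside $J_n$. On $J_n$ the factor $\tilde\chi$ equals $1$. Hence $e^{2^nt}z_n(t)$ is constant before and after $J_n$, while on $J_n$
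\begin{equation}\label{ode}
\frac d{dt}\big(e^{2^nt}z_n\big)=\eps_n\frac{\chi(s)}s\cos(M_ns)H\Big(\frac{z_{n+1}}{\eps_n}\Big)x'(t),\qquad s=e^{-2^nt}.
\end{equation}
Whatever $z_{n+1}$ is, each coordinate of $e^{2^nt}z_n$ changes by at most $b_n:=C\kappa2^{-n\eta}a_n$.

Let $\bar z_n$ be the scalar function which starts from $0$ and evolves in this way with $H$ replaced by $1$. After $J_n$ it equals $d_ne^{-2^nt}$, where
\begin{align*}
d_n&=\kappa\eps_n(2^nM_n)^{-\eta}\int\frac{\chi(s)}s\cos(M_ns)\,\Xi_n'(s)\,ds\\
&=\kappa\eps_n2^{-n\eta}M_n^{1-\eta}\Big(\int\frac{\chi(s)^2}{2s}\,ds+o(1)\Big).
\end{align*}
The ratio $\eps_n/\eps_{n+1}$ is constant. So, by \eqref{super}, we can fix $n_0$ and then $\kappa$ such that $d_n\ge e^4\eps_{n-1}$ for $n\ge n_0$. Since $2^{n+1}t\le4$ on $J_n$, this gives
\begin{equation}\label{cascade}
\bar z_{n+1}\ge\eps_n\quad\text{on }J_n,\qquad n\ge n_0.
\end{equation}
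From now on we replace $\sigma_n$ by $0$ for $n<n_0$. This does not affect Step 2.

\emph{Step 4: proof of} (i). Take $\psi=((a_n,0))_n\in X_\theta$. One solution is $S(t)\psi$. Let $(e_k)$ be the unit vectors of $c_0$. By \eqref{cascade}, the choice $z_n=\bar z_ne_1$ for $n\ge n_0$, and $z_n=0$ otherwise, also solves the equations for all components. On a compact subinterval of $(0,1]$, all but finitely many components follow the free evolution of a bounded sequence. So the resulting function $y$ is smooth on $(0,1]$ with values in $X$. Moreover, $\bar z_n(t)=0$ for $t\le2^{-n}$ and $|\bar z_n|\le b_n$, whence $\|y(t)-S(t)\psi\|\le Ct^\eta$. Thus $y$ is a second mild solution, and it differs from the first at every positive time.

\emph{Step 5: proof of} (ii). Take $w_n(0)=a_n$ and $z_n(0)=(b_n+e^4\eps_{n-1})e_n$. This defines an element of $X_\theta$. Suppose that a mild solution exists on $[0,T]$, and fix $n\ge n_0$ with $2^{1-n}\le T$. Let $k>n$, and denote by $z_j^{(k)}$ the $k$th coordinate of $z_j$. By the definition of $b_k$, we have $z_k^{(k)}\ge\eps_{k-1}$ on $J_{k-1}$. Since $z_j^{(k)}(0)=0$ for $j<k$, it follows from \eqref{ode} that $z_{k-1}^{(k)}=\bar z_{k-1}$. By \eqref{cascade} and downward induction, $z_n^{(k)}=\bar z_n$. Hence $z_n^{(k)}(T)=\bar z_n(T)>0$ for every $k>n$. This contradicts $z_n(T)\in c_0$.

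\emph{Step 6: the Hilbert case.} If the inequality is strict, choose $\theta'\in(\theta,\alpha)$ for which it still holds. Repeat Steps 1--4 with $\theta'$ in place of $\theta$, with scalar $z_n$, and with $X=\ell^2(\N;\R^2)$ and $X_\lambda=D((-A)^\lambda)$. The datum $((2^{-n\theta'},0))_n$ belongs to $X_\theta$. G\^ateaux differentiability follows by dominated convergence. The other bounds on $\sigma$ are unchanged, because $\sigma_n$ depends only on $y_n$ and $y_{n+1}$. Finally, $\sum_{2^{-n}<t}b_n^2\le Ct^{2\eta}$.
\end{proof}

\subsection{The case when $A$ is the Laplacian and $\sigma$ is a superposition operator}

\begin{hypotheses}\label{hyp:heat}
\begin{enumerate}[\rm(i)]
\item $\Omega$ is either $\R^d$ or a bounded domain of $\R^d$ with $C^\infty$ boundary, $d\ge1$, and $A$ is the Dirichlet Laplacian in $X=L^p(\Omega)$, $1\le p<\infty$.
\item $\sigma(u)=f\circ u$, where $f\in C^2_b(\R)$, and $f(0)=0$ if $\Omega=\R^d$.
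\end{enumerate}
\end{hypotheses}

Then $\sigma$ is Lipschitz continuous on $X$, and Hypotheses \ref{hyp:S} hold with $X_\lambda=D((I-A)^\lambda)$.

\begin{theorem}\label{thm:heat}
Under Hypotheses $\ref{hyp:heat}$, problem \eqref{heat} has a unique mild solution for every $\eta\in(1/2,1)$, $x\in C^\eta([0,T])$ and $\psi\in L^p(\Omega)$. If $[x]_\eta,\|\psi_1\|_{L^p},\|\psi_2\|_{L^p}\le K$, then
\[
\sup_t\|u_1(t)-u_2(t)\|_{L^p}\le C_K\|\psi_1-\psi_2\|_{L^p}.
\]
\end{theorem}

We shall use the classical properties of the heat kernel $G$, see \cite{EI}. It is smooth on $(0,\infty)\times\overline\Omega\times\overline\Omega$, is symmetric in the space variables and vanishes when one of them is on $\partial\Omega$. For bounded $t$ and all $j,k\ge0$,
\[
|\partial_t^jD_\xi^kG(t,\xi,\xi')|\le C_{j,k}\,t^{-j-(d+k)/2}e^{-c_{j,k}|\xi-\xi'|^2/t}.
\]
Hence, with $m=d/(2p)$ and $1\le q\le\infty$,
\begin{equation}\label{gauss}
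\begin{gathered}
\|D^kS(t)\psi\|_{L^\infty}\le C_kt^{-m-k/2}\|\psi\|_{L^p},\\
t^{1/2}\|\nabla S(t)\|_{\LL(L^q)}+t\|\partial_tS(t)\|_{\LL(L^q)}\le C.
\end{gathered}
\end{equation}

The key estimate concerns polynomials $P$, for which $e^{h\Delta}P=\sum_jh^j\Delta^jP/j!$ is a finite sum. Its constant does not depend on the coefficients of $P$.

\begin{lemma}\label{lem:poly}
Let $F\in C^1(\R\times\R^d)$, and suppose that $F(k,\xi)$ vanishes for $\xi$ outside a compact set. Suppose also that $|\nabla_\xi F(k,\xi)|\le\Theta(\xi)$ for all $k$ and $\xi$, where $\Theta\in L^1(\R^d)$. For every real polynomial $P$ of degree at most $D$ and every $h>0$,
\[
\Big|\int_{\R^d}\big[F((e^{h\Delta}P)(\xi),\xi)-F(P(\xi),\xi)\big]\,d\xi\Big|\le C_{d,D}\,h^{1/2}\|\Theta\|_{L^1}.
\]
\end{lemma}

\begin{proof}
We have $e^{h\Delta}=e^{h\partial_1^2}\cdots e^{h\partial_d^2}$, and no factor increases the degree. By telescoping and Fubini's theorem, we may assume that $d=1$. Then $|F|\le\|\Theta\|_{L^1}$. We may also assume that $\deg P\ge2$, since otherwise $e^{h\Delta}P=P$.

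Let $\delta(\xi)$ be the distance from $\xi$ to the set of the real parts of the complex roots of $P'$. Differentiating the factorization of $P'$ gives
\[
|P^{(k+1)}|\le(D/\delta)^k|P'|,\qquad k\ge0,
\]
wherever $\delta>0$. Put $r=2Dh^{1/2}$ and $P_\tau=e^{\tau\partial^2}P$ for $0\le\tau\le h$. On $\{\delta\ge r\}$ we have $\tau D^2/\delta^2\le1/4$. Hence, on this set,
\[
|P_\tau'-P'|\le(e^{1/4}-1)|P'|\le\tfrac12|P'|,\qquad|P_\tau^{(k+1)}|\le e^{1/4}(D/\delta)^k|P'|.
\]
So $V_\tau=P_\tau''/P_\tau'$ is well defined there, with $|V_\tau|\le C/\delta$ and $|V_\tau'|\le C/\delta^2$.

Let $\chi=1\wedge(\delta/r-1)^+$. The function $1-\chi$ is supported in $\{\delta\le2r\}$, which has measure at most $4Dr$. So the part of the integral weighted by $1-\chi$ is at most $Cr\|\Theta\|_{L^1}$. For the other part we use $\partial_\tau P_\tau=V_\tau P_\tau'$ and integrate by parts:
\[
\frac d{d\tau}\int\chi F(P_\tau,\xi)\,d\xi=-\int(\chi V_\tau)'F(P_\tau,\xi)\,d\xi-\int\chi V_\tau\,(\partial_\xi F)(P_\tau,\xi)\,d\xi.
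\]
Here $|\chi V_\tau|\le C/r$ and $|(\chi V_\tau)'|\le C\delta^{-2}1_{\{\delta\ge r\}}$, while $\int_{\{\delta\ge r\}}\delta^{-2}d\xi\le2D/r$. The right-hand side is therefore bounded by $C\|\Theta\|_{L^1}/r$. Integrating over $\tau\in[0,h]$, we obtain the total bound $C(r+h/r)\|\Theta\|_{L^1}\le Ch^{1/2}\|\Theta\|_{L^1}$.
\end{proof}

\begin{remark}
The exponent $1/2$ cannot be improved. To see this, take $P(\xi)=\xi^2$ and $F(k,\xi)=\phi(\xi)\phi(k/h)$, where $\phi$ is a bump function at $0$ supported in $(-1,1)$. It is also exactly the exponent needed to integrate against $x$ for every $\eta>1/2$.
\end{remark}

For a function $v$ with $v(0)=0$ and $v(t)\in C^1(\Omega)$, set
\[
\Lambda(v)=\sup_t\|\nabla v(t)\|_{L^\infty}+\sup_{s<t}\frac{\|v(t)-v(s)\|_{L^\infty}}{(t-s)^{1/2}}.
\]

\begin{lemma}\label{lem:osc}
Let $g\in C^1_b(\R)$ and $\eps>0$. Let $u=S(\cdot)\psi+v$, where $\|\psi\|_{L^p}\le K$ and $\Lambda(v)<\infty$. For $0<h\le t\le T-h$ and $\tau\in(0,1]$,
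\[
\big\|S(\tau)[g(u(t+h))-g(u(t))]\big\|_{L^\infty}\le Ch^{1/2}\big(\tau^{-1/2}+t^{-1/2-\eps}+\Lambda(v)\big),
\]
where $C$ depends only on $\Omega$, $p$, $\eps$, $K$ and $\|g\|_{C^1_b}$.
\end{lemma}

\begin{proof}
Put $U=S(\cdot)\psi$, $\ell=t^{1/2+\eps}$ and $\bar v=v(t)$. Replacing $v(t+h)$ by $\bar v$ costs at most $Ch^{1/2}\Lambda(v)$. The functions $\phi=G(\tau,\xi,\cdot)$ belong to $W^{1,1}_0(\Omega)$, with $\|\phi\|_{L^1}\le C$ and $\|\nabla\phi\|_{L^1}\le C\tau^{-1/2}$. By density, it is enough to prove that, for $\phi\in C_c^\infty(\Omega)$,
\begin{equation}\label{test}
\begin{split}
\Big|\int_\Omega\phi\,\big[g(U(t+h)+\bar v)&-g(U(t)+\bar v)\big]d\xi\Big|\\
&\le Ch^{1/2}\big(\|\nabla\phi\|_{L^1}+(\ell^{-1}+\Lambda(v))\|\phi\|_{L^1}\big).
\end{split}
\end{equation}
If $h\ge\ell^2$, this follows from the boundedness of $g$. If $h\le t^{2m+2}$, it follows from $\|U(t+h)-U(t)\|_{L^\infty}\le Cht^{-m-1}\le Ch^{1/2}$. So let $t^{2m+2}<h<\ell^2$.

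Fix an integer $N$ with $2\eps N\ge2m+1$. Let $(\chi_i)$ be a smooth partition of unity on $\R^d$, with supports of diameter at most $C\ell$ and $\sum_i|\nabla\chi_i|\le C/\ell$. By \eqref{gauss}, $U(t)$ has an extension to $\R^d$ whose $C^{2N}_b$-norm is at most $Ct^{-m-N}$. Let $P_i$ be the Taylor polynomial of degree $2N-1$ of this extension at a point of $\operatorname{supp}\chi_i$. On $\Omega\cap\operatorname{supp}\chi_i$, Taylor's formula in space and in time gives
\begin{gather*}
|\Delta^jU(t)-\Delta^jP_i|\le C\ell^{2N-2j}t^{-m-N},\qquad0\le j<N,\\
\Big|U(t+h)-\sum_{j<N}\frac{h^j}{j!}\Delta^jU(t)\Big|\le Ch^Nt^{-m-N}.
\end{gather*}
Since $h<\ell^2$ and $\Delta^NP_i=0$, on the same set we have
\[
|U(t)-P_i|+|U(t+h)-e^{h\Delta}P_i|\le C\ell^{2N}t^{-m-N}\le Ct^{m+1}\le Ch^{1/2}.
\]
We split $\phi=\sum_i\chi_i\phi$ in \eqref{test}, and in the $i$th term we replace $U(t)$ and $U(t+h)$ by $P_i$ and $e^{h\Delta}P_i$. The total error is at most $Ch^{1/2}\|\phi\|_{L^1}$. We then apply Lemma \ref{lem:poly} with
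\[
F_i(k,\xi)=\chi_i(\xi)\phi(\xi)g(k+\bar v(\xi)),\qquad\Theta_i=C\big(|\nabla(\chi_i\phi)|+\Lambda(v)\chi_i|\phi|\big).
\]
Summing over $i$ gives \eqref{test}.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:heat}$]
We apply Proposition \ref{prop:red} with $\theta=0$. Condition (a) follows from Proposition \ref{prop:apriori}. To prove (b), let $x$ be smooth and let $[x]_\eta,\|\psi_1\|_{L^p},\|\psi_2\|_{L^p}\le K$. Constants may depend on $K$, but not on $x'$. By (a), the solutions stay in a fixed ball of $L^p$. It is therefore enough to prove \eqref{lip} for $T$ small in terms of $K$, and then to iterate. For a fixed smooth $x$ the solution depends continuously on the datum, so we may assume that $\psi_1,\psi_2\in C_c^\infty(\Omega)$.

\emph{Step 1.} Let $g$ and $u=S(\cdot)\psi+v$ be as in Lemma \ref{lem:osc}, and put
\[
w(t)=\int_0^tS(t-r)g(u(r))x'(r)\,dr.
\]
We claim that
\begin{equation}\label{Lambda}
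\Lambda(w)\le CM,\qquad\text{where } M=1+T^{1/2}\Lambda(v).
\end{equation}
Take $\rho=1/2$ and $0<\eps<\eta-1/2$. Let $J\in\DD(s,t)$ with $0\le s<t\le T$, and write $\tau=\tau_J$. Since $|J|\le a\wedge\tau$, Lemma \ref{lem:osc} gives
\[
N_J(S(\tau/2)g(u);L^\infty)\le CM|J|^{-\eps}.
\]
For $\varphi=g(u)$ we have $I_J=S(\tau/4)\tilde I_J$, where
\[
\tilde I_J=\int_JS(t-3\tau/4-r)\,S(\tau/2)g(u(r))\,dx(r).
\]
By \eqref{young} and \eqref{gauss}, $\|\tilde I_J\|_{L^\infty}\le CM|J|^{\eta-\eps}$. Using \eqref{gauss} once more, we get
\[
\|I_J\|_{L^\infty}+|J|^{1/2}\|\nabla I_J\|_{L^\infty}+\Big(1\wedge\frac h{|J|}\Big)^{-1}\|(S(h)-I)I_J\|_{L^\infty}\le CM|J|^{\eta-\eps}.
\]
Since $\eta-\eps>1/2$, summation over $\DD(0,t)$ gives $\|\nabla w(t)\|_{L^\infty}\le CM$. From \eqref{add} and \eqref{geo} we obtain $\|w(t+h)-w(t)\|_{L^\infty}\le CMh^{\eta-\eps}$. This proves \eqref{Lambda}.

\emph{Step 2.} Let $u_i=S(\cdot)\psi_i+v_i$, $i=1,2$, be the two solutions. Since $f$ and $x'$ are bounded, Duhamel's formula and \eqref{gauss} show that $v_i(t)\in C^1(\Omega)$ and $\Lambda(v_i)<\infty$. Step 1 with $g=f$ gives $\Lambda(v_i)\le C(1+T^{1/2}\Lambda(v_i))$. Hence $\Lambda(v_i)\le C$ if $T$ is small.

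The difference $z=u_1-u_2$ solves $\partial_tz=\Delta z+Bx'z$, where
\[
B=\int_0^1f'(qu_1+(1-q)u_2)\,dq.
\]
Step 1 applies to each $qu_1+(1-q)u_2$, with $g=f'$. Integrating in $q$, we see that $w(t)=\int_0^tS(t-r)B(r)x'(r)\,dr$ satisfies
\begin{equation}\label{wbound}
\|w(t)\|_{L^\infty}+\|\nabla w(t)\|_{L^\infty}\le C.
\end{equation}

\emph{Step 3.} The functions $z$ and $w$ are bounded and continuous on $[0,T]\times\overline\Omega$, vanish on $\partial\Omega$ and have bounded gradients. They solve heat equations with locally H\"older continuous sources, so they are classical solutions in $(0,T]\times\Omega$. Therefore $Z=e^{-w}z$ satisfies
\[
\partial_tZ-\Delta Z=2\nabla w\cdot\nabla Z+|\nabla w|^2Z,\qquad Z|_{\partial\Omega}=0,\qquad Z(0)=\psi_1-\psi_2.
\]
Both $Z$ and the right-hand side are bounded, so $Z$ is given by Duhamel's formula. Put
\[
Q=\sup_{0<t\le T}\big(\|Z(t)\|_{L^p}+t^{1/2}\|\nabla Z(t)\|_{L^p}\big).
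\]
This is finite, by \eqref{wbound} and Duhamel's formula for $z$. From \eqref{gauss} and \eqref{wbound} we get
\[
Q\le C\|\psi_1-\psi_2\|_{L^p}+CT^{1/2}Q.
\]
Thus $Q\le C\|\psi_1-\psi_2\|_{L^p}$ for small $T$. Since $|z|\le C|Z|$, estimate \eqref{lip} follows.
\end{proof}

\end{document}
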